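\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\Jen}{\mathsf{Jen}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\gr}{\mathsf{gr}}
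\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Structure and rigidity of blocks with normal defect and arbitrary
inertial quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a block with normal defect group $P$, inertial quotient $L$ and
K\"ulshammer--Puig class $\alpha$. For abelian $L$, Benson, Kessar and
Linckelmann presented its basic algebra as a quantised group algebra.
We give a presentation for every $L$, over a field and over a valuation
ring, in which matrices replace the quantum parameters. We then prove
that the basic algebra over the field determines $L$, $\alpha$, and the
Jennings Lie algebra of $P$ with its $L$-action. For solvable $L$ it
determines $kP$ with its $L$-action, and for abelian $P$ it determines
the whole triple $(P,L,\alpha)$.

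As an example, we calculate a basic algebra with dihedral inertial
quotient, and show that it is not a quantised version of the group
algebra of any group with a normal Sylow $p$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$ and a
complete discrete valuation ring $\cO$ of characteristic zero with
residue field $k$. The letter $R$ stands for either of them.
K\"ulshammer~\cite{Ku} proved that a block over $R$ with normal defect
group $P$ is a matrix algebra over a twisted group algebra
$R_\alpha(P\rtimes L)$; see also \cite[Theorem~6.14.1]{Li}. Here $L$ is a
$p'$-subgroup of $\Aut(P)$ isomorphic to the inertial quotient, and
$\alpha\in H^2(L,k^\times)\cong H^2(L,\cO^\times)$. For abelian $P$ and
$L$, the basic algebra over $k$ was calculated by Benson and
Green~\cite{BG}, Holloway and Kessar~\cite{HK}, and Benson, Kessar and
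Linckelmann~\cite{BKL1}. The last three authors then allowed $P$ to be
arbitrary \cite[Theorem~1.1]{BKL2}: if $L$ is abelian, then
$k_\alpha(P\rtimes L)$ is a matrix algebra over a quantised version of
$k(P\rtimes K)$, for a certain subgroup $K$ of $L$.

This paper has two aims. One is to remove the hypothesis on $L$. The
other is to prove a converse, which recovers $L$ and $\alpha$ from the
quantised algebra.

Let $M_1,\dots,M_\ell$ be the indecomposable projective
$R_\alpha L$-modules, with ranks $n_1,\dots,n_\ell$ and chosen bases.
Take a presentation
\[ RP=R\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_m) \]
such that the action of $L$ on $RP$ is induced by a linear action on the
span $W$ of the $x_s$. Let $Q$ be the quiver on the vertices
$1,\dots,\ell$ whose arrows $j\to i$ form a basis of
$\Hom_{R_\alpha L}(W\otimes M_j,M_i)$. We put
\[ \x_s=\sum_{a\ \mathrm{arrow}} a(x_s\otimes-)\otimes a. \]
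This is a square matrix of size $\sum n_i$ with entries in the path
algebra $RQ$.

\begin{theorem}\label{th:pres}
For all $P$, $L$ and $\alpha$, the quotient $\fA$ of $RQ$ by the entries
of the matrices $r_t(\x_1,\dots,\x_n)$, $1\le t\le m$, is a basic algebra
of $R_\alpha(P\rtimes L)$. The latter is a matrix algebra over $\fA$ if
and only if $n_1=\dots=n_\ell$.
\end{theorem}

For abelian $L$ the matrices collapse to roots of unity. This gives the
theorem of \cite{BKL2}, now also over $\cO$ (Corollary~\ref{co:ab}).
In Section~\ref{se:eg} we show that such a collapse is already impossible
for $L$ dihedral of order eight. The proof of Theorem~\ref{th:pres} is
short. It adapts the treatment of skew group algebras of path algebras by
Reiten and Riedtmann~\cite{RR}, Demonet~\cite{De} and Le Meur~\cite{LeM}.

Most of our work goes into the converse. Let $(P',L',\alpha')$ be a second
triple, and set $B=k_\alpha(P\rtimes L)$ and
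$B'=k_{\alpha'}(P'\rtimes L')$. Suppose that $L$ and $L'$ act faithfully
on two groups or algebras. We call an isomorphism $\theta$ between these
\emph{compatible} if $\theta L\theta^{-1}=L'$ and the resulting
isomorphism $L\to L'$ matches the class $\alpha$ with the class $\alpha'$.
We write $\gr_*$ for the associated graded of the radical filtration, and
$\Jen_*(P)$ for the Jennings Lie algebra of $P$ over $k$.

\begin{theorem}\label{th:rigid}
The algebras $\gr_*(B)$ and $\gr_*(B')$ are Morita equivalent if and only
if there is a compatible isomorphism $\Jen_*(P)\to\Jen_*(P')$ of graded
restricted Lie algebras. In particular, if two blocks with normal defect
groups are Morita equivalent over $k$, then there is an isomorphism
between their inertial quotients which matches the classes $\alpha$ and
$\alpha'$.
\end{theorem}

No hypothesis is made on $p$, $P$ or $L$. One consequence is that the
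quantisation is never trivial: if $\alpha$ is a non-trivial class, then
$B$ is not Morita equivalent to any untwisted algebra $k(P'\rtimes L')$.
By ungrading Theorem~\ref{th:rigid} we obtain the following.

\begin{theorem}\label{th:class}
\begin{enumerate}
\item[(i)] Suppose that $L$ is solvable, as it always is for $p=2$. Then
$B$ and $B'$ are Morita equivalent if and only if there is a compatible
algebra isomorphism $kP\to kP'$.
\item[(ii)] Suppose that $P$ is abelian. Then $B$ and $B'$ are Morita
equivalent if and only if there is a compatible group isomorphism
$P\to P'$. In particular, Morita equivalence over $k$ implies Morita
equivalence of the corresponding blocks over $\cO$.
\end{enumerate}
\end{theorem}

In (i) one cannot replace $kP$ by $P$, because there are non-isomorphic
$2$-groups with isomorphic group algebras~\cite{GMR}. We have not been
able to decide whether (i) holds when $L$ is non-solvable and $P$ is
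non-abelian.

The closest earlier results known to us are these. Benson and
Kessar~\cite{BK} and Eisele and Livesey~\cite{EL} distinguished classes
$\alpha$ up to Morita equivalence over $k$ in particular families with $P$
abelian. Zhang and Zhou~\cite{ZZ} showed that a block Morita equivalent
over $k$ to the group algebra of a $p$-group is nilpotent. They do not
assume normal defect, and their theorem contains the case $L'=1$ of the
last sentence of Theorem~\ref{th:rigid}. Their proof tests derivations on
the first radical layer, as does our Lemma~\ref{le:der}. Over $\cO$,
Livesey and Marchi~\cite{LM} showed that for odd $p$ every Morita
self-equivalence of a block with normal defect group has linear source.
Arguments over $\cO$ can use Weiss's criterion for permutation modules,
which is not available over $k$.

As in \cite{BKL2}, we work first with the associated graded. A Morita
equivalence sends each generator of $\gr_*(kP)$ to a matrix over
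$\gr_*(kP')$, and we show that these matrices are simultaneously
diagonalisable. The proof is an induction. If $L$ moves the centre of the
Lie algebra, then the $p$th power map produces idempotents which reduce
the problem to a subgroup of $L$ (Section~\ref{se:centre}). Otherwise the
two Lie algebras have a common central subspace, which we factor out
(Section~\ref{se:diag}).\bigskip

\noindent
{\bf Notation.}
Morita equivalences are linear over the ground ring, and paths compose
like maps. We choose a normalised cocycle representing $\alpha$. If $L$
acts on an algebra $A$, then $A\rtimes_\alpha L=\bigoplus_{g\in L}Au_g$,
with $u_ga=g(a)u_g$ and $u_gu_h=\alpha(g,h)u_{gh}$. The $p$-map of a
restricted Lie algebra $\fg$ is written as the $p$th power in its
restricted enveloping algebra $u(\fg)$. The tensor algebra of $W$ is
$T(W)$.

\section{The quantum relations}

Presentations of the kind required in Theorem~\ref{th:pres} always exist.
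One may use the multiplication table of $P$. One may also take for $W$ an
$L$-stable lift of a complement to $J^2(kP)$ in $J(kP)$, and then $Q$ is
the ordinary quiver of the block.

\begin{proof}[Proof of Theorem~\ref{th:pres}]
As $L$ is a $p'$-group, the algebra $S=R_\alpha L$ is
$\prod_i\End_R(M_i)$. Let $\ep_i\in RQ$ be the vertex idempotents, and set
\[ \Omega=\bigoplus_{i,j}\Hom_R(M_j,M_i)\otimes\ep_i\,RQ\,\ep_j. \]
The matrices $\x_s$ lie in $\Omega$, and this is where the $r_t$ are
evaluated. The degree zero part of $\Omega$ is $S$. Since the arrows are
$S$-module homomorphisms, the map $x_s\mapsto\x_s$ intertwines the action
of $g\in L$ with conjugation by $u_g$. So it extends to a graded
homomorphism $T(W)\rtimes_\alpha L\to\Omega$ which is the identity on $S$.

Each side is the tensor algebra over $S$ of its degree one part. Applying
$-\otimes_SM_j$ to the map in degree one gives
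\[ (a)_a\colon W\otimes M_j\longrightarrow
   \bigoplus_i\ \bigoplus_{a\colon j\to i}M_i. \]
This is an isomorphism, because $W\otimes M_j$ is a direct sum of copies
of the $M_i$. Hence $T(W)\rtimes_\alpha L\cong\Omega$.

The kernel of $T(W)\rtimes_\alpha L\to R_\alpha(P\rtimes L)$ is generated
by the $r_t$. An ideal of $\Omega$ consists of all its matrices with
entries in some ideal of $RQ$. Therefore
\[ R_\alpha(P\rtimes L)\cong
   \bigoplus_{i,j}\Hom_R(M_j,M_i)\otimes\ep_i\fA\ep_j. \]
The simple modules for this algebra are the $k\otimes_RM_i$, of dimensions
$n_i$. Both assertions follow.
\end{proof}

Now let $L$ be abelian. Choose the $x_s$ to be eigenvectors for $L$, with
characters $\psi_s$, and choose the relations to be eigenvectors too. Set
\[ K=\{g\in L\mid\alpha(g,h)=\alpha(h,g)\text{ for all }h\in L\},
   \qquad \nu=\sqrt{|L:K|}. \]
In the notation of \cite{BKL2}, $K$ is $Z(H)/Z$.

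\begin{cor}\label{co:ab}
For abelian $L$ we have $R_\alpha(P\rtimes L)\cong\Mat_\nu(\fA)$. The
quiver $Q$ has vertex set $\Irr(K)$, with an arrow
$\phi\to\phi\psi_s|_K$ for each $\phi$ and $s$. Each relation
$\sum_wc_ww$ of $RP$ and each vertex $\phi$ contribute one defining
relation
\[ \sum_wc_w\,q_{w,\phi}\,w_\phi=0 \]
of $\fA$. Here $w_\phi$ is the path from $\phi$ labelled by the word $w$,
and $q_{w,\phi}$ is a $\nu$th root of unity. Replacing each $q_{w,\phi}$
by $1$ gives a presentation of $R(P\rtimes K)$.
\end{cor}

\begin{proof}
The centre of $R_\alpha L$ is $R_\alpha K$, and $\Irr(L)$ permutes its
characters transitively. So the $M_i$ all have rank $\nu$, and can be
labelled $M_\phi$, $\phi\in\Irr(K)$, in such a way that
$\psi\otimes M_\phi\cong M_{\phi\psi|_K}$ for $\psi\in\Irr(L)$. For the
arrows take isomorphisms $\psi_s\otimes M_\phi\to M_{\phi\psi_s|_K}$. Since
$p\nmid\nu$, we may scale them to have determinant one. By Schur's lemma,
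two words with the same character give proportional matrices at $\phi$, and
the ratio is a $\nu$th root of unity. Now apply Theorem~\ref{th:pres},
first to $(P,L,\alpha)$ and then to $(P,K,1)$.
\end{proof}

\section{The associated graded}\label{se:gr}

From now on we work over $k$. Recall that
$\Jen_*(P)=\bigoplus_{r\ge1}k\otimes_{\bF_p}F_r/F_{r+1}$, where
$F_r=\{g\in P\mid g-1\in J^r(kP)\}$. It is a graded restricted Lie algebra
generated in degree one. The Jennings--Quillen theorem~\cite{Je,Qu} gives
an isomorphism $u(\Jen_*(P))\cong\gr_*(kP)$ which commutes with $\Aut(P)$.
Since $J(B)=J(kP)B$, it follows that
\[ \gr_*(B)\cong u(\Jen_*(P))\rtimes_\alpha L. \]
The group $L$ acts faithfully on $P/F_2=P/\Phi(P)$. For the induction we
need a slightly wider class of algebras.

\begin{defn}
A \emph{graded triple} $(\fg,L,\alpha)$ consists of a finite-dimensional
positively graded restricted Lie algebra $\fg$ generated by $V=\fg_1$, a
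$p'$-group $L$ of graded automorphisms of $\fg$, and
$\alpha\in Z^2(L,k^\times)$. We require $\fg$ and the action of $L$ to be
defined over $\bF_p$. We write $A=u(\fg)$ and
$\Gamma=A\rtimes_\alpha L$.

A \emph{graded equivalence} between two graded triples is a graded
invertible $\Gamma$-$\Gamma'$-bimodule $X$ which is generated on each side
by $E=X_0$.
\end{defn}

An invertible bimodule between finite-dimensional algebras has the same
radical filtration on both sides, and its associated graded is again
invertible. So a Morita equivalence between $B$ and $B'$, or between their
associated graded algebras, yields a graded equivalence.

Fix a graded equivalence $X$. It is free over $A$ and over $A'$, so
multiplication gives
\[ A\otimes E\cong X\cong E\otimes A'. \]
In particular $A$ and $A'$ have the same dimension in each degree. The left
action on $X$ is a graded homomorphism
\[ \phi\colon\Gamma\to\End_{A'}(X)=\End(E)\otimes A'. \]
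The group $L'$ acts on the target by conjugation with the right action of
the $u_h$. This action is diagonal on the two tensor factors. Since $X$ is
invertible, $\phi$ identifies $\Gamma$ with the $L'$-fixed points. In
particular $\End(E)^{L'}=\Gamma_0=k_\alpha L$. The group $L$ acts by
conjugation with the $\phi(u_g)$, and so on the factor $\End(E)$ only.

For a subspace $W$ of $V$, let $C_W$ be the subalgebra of $\End(E)$
generated by the coefficients $(1\otimes\lambda)\phi(w)$, for $w\in W$ and
$\lambda\in V'^*$. It is $L'$-stable. Set $C=C_V$, and let $D$ be the
centraliser of $C$ in $\End(E)$. Thus $D$ is the algebra of degree zero
endomorphisms of $X$ as an $A$-$A'$-bimodule, and it is stable under $L$
and $L'$. By passing to opposite algebras we may interchange the two
triples. This leaves $D$ unchanged.

\begin{lemma}\label{le:ss}
We have $D^L=D^{L'}=k$, and each $C_W$ is semisimple. In particular $C$ and
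$D$ are semisimple, each is the centraliser of the other, and $C\cap D$ is
the centre of both.
\end{lemma}

\begin{proof}
An element of $D^{L'}$ is an element of $k_\alpha L$ commuting with $V$. It
is a scalar, because $[u_g,v]=(gv-v)u_g$ and $L$ is faithful on $V$. By
symmetry $D^L=k$.

The subspace $E_1=J(C_W)E$ is a right $\Gamma'_0$-submodule, so $E_1=f_1E$
for an idempotent $f_1\in\Gamma_0$. Put $\fr=f_1\Gamma_0$. Let
$c=\sum c_gu_g\in\fr$ and $w\in W$. Since $wE_1\subseteq E_1V'$, the
element $(1-f_1)wc$ annihilates $E$, and so it is zero. Thus
$wc=\sum c_gu_g\,g^{-1}(w)$ lies in $\fr\otimes V$. Hence $\fr$ is stable
under the operators $u_g\mapsto\lambda(g^{-1}w)u_g$, for $\lambda\in V^*$.

Let $K$ be the pointwise stabiliser of $W$ in $L$. The common eigenspaces
of these operators are the spaces $(k_\alpha K)u_g$. So
$\fr=(\fr\cap k_\alpha K)\Gamma_0$, and $E_1=fE$ for an idempotent
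$f\in k_\alpha K$. This idempotent commutes with $W$, and hence with $C_W$.
Therefore $E_1=fE_1=J(C_W)fE=J(C_W)E_1$. This forces $E_1=0$.
\end{proof}

The next three sections prove the following.

\begin{theorem}\label{th:comm}
For every graded equivalence, the algebra $C$ is commutative.
\end{theorem}

This implies Theorem~\ref{th:rigid}, by the next lemma and the fact that
the converse implication in that theorem is clear.

\begin{lemma}\label{le:diag}
Suppose that $C$ is commutative. Then there is a compatible isomorphism
$\theta\colon\fg\to\fg'$. The space $E$ has a basis $(e_g)_{g\in L}$ with
$ae_g=e_g\theta(g^{-1}a)$ for $a\in A$. Moreover $X=e_1\Gamma'$ is free of
rank one, and
\begin{equation}\label{eq:std}
 au_g\,e_1=c(g)\,e_1\,\theta(a)u_{g'},\qquad g'=\theta g\theta^{-1},
\end{equation}
for suitable scalars $c(g)\in k^\times$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:ss}, $C$ is diagonalisable. So $E$ is the direct sum of
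the non-zero spaces
$E_\theta=\{e\mid ae=e\theta(a)\text{ for all }a\in A\}$, for certain
graded homomorphisms $\theta\colon A\to A'$. As
$V\otimes E\to E\otimes V'$ is bijective, each $\theta$ is bijective in
degree one. So $\theta$ is an isomorphism, and it maps $\fg$ onto $\fg'$.

We have $u_gE_\theta=E_{\theta g^{-1}}$ and $E_\theta u_h=E_{h^{-1}\theta}$.
Thus $L$ and $L'$ both permute these summands freely. Now
$D=\prod\End(E_\theta)$ and $D^L=D^{L'}=k$. Hence both groups are
transitive on the summands, and each summand has dimension one. In
particular $\theta L=L'\theta$. Let $e_1$ span $E_\theta$, and put
$e_g=u_ge_1$. Then $e_g$ and $e_1u_{g'}$ span the same line. This gives
\eqref{eq:std}, and $\alpha(g,h)c(gh)=c(g)c(h)\alpha'(g',h')$.
\end{proof}

\section{Twisted centres and twisted derivations}

In this section $(\fg,L,\alpha)$ is a graded triple and
$1\ne\sigma\in L$. Write $\fg=\fh\oplus\fm$, where $\fh=\fg^\sigma$ and
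$\fm=(1-\sigma)\fg$. Let $y_1,\dots,y_t$ be a basis of $\fm$ consisting of
homogeneous eigenvectors of $\sigma$, and put
\[ s=\sum_i\deg y_i,\qquad N=(p-1)s. \]
The \emph{length} of an element of $A$ is the least $j$ such that it is a
sum of products of at most $j$ elements of $\fg$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, the length filtration has
associated graded $S(\fg)/(y^p\mid y\in\fg)$. We write $\bar w$ for the
leading term of $w\in A$ in this truncated polynomial ring. We shall often
use that the top component of a non-zero graded ideal of $\fg$ is central.

\begin{lemma}\label{le:tw}
Suppose that $Z(\fg)$ is zero in degrees less than $d$.
\begin{enumerate}
\item[(i)] $Z(A)_d=Z(\fg)_d$.
\item[(ii)] Suppose that $0\ne w\in A_d$ and that $aw=w\sigma(a)$ for all
$a\in A$. Then $p=d=t=2$ and $\fm\subseteq V$. The element $c=[y_1,y_2]$
is non-zero and central, $[\fm,\fg]=kc$, and $y_1^2=y_2^2=0$. Finally, $w$
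is a scalar multiple of $y_1y_2+\omega^2c$, where $\sigma y_1=\omega y_1$
and $\omega$ is a primitive cube root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w\in Z(A)_d$ have length $j\ge2$. Then $\bar w$ is invariant under
the adjoint action of $\fg$. So its partial derivatives of order $j-1$ span
a graded ideal of $\fg$. This ideal is non-zero, since all exponents in
$\bar w$ are less than $p$. It lies in degrees less than $d$, which
contradicts the hypothesis.

(ii) Taking leading terms in $yw=w\sigma(y)$ gives $\fm\bar w=0$. So
$\bar w$ is divisible by $y_1^{p-1}\cdots y_t^{p-1}$. Hence $d\ge N$, and if
$d=N$ then $w$ is unique up to a scalar.

The space $\fm+[\fm,\fm]$ is a non-zero graded Lie ideal. Its top degree
$n$ is of the form $\deg y_i$, or $\deg y_i+\deg y_j$ with $i\ne j$. Thus
$d\le n\le s\le N\le d$, and so $p=2$ and $n=s=d$. As $\sigma$ is defined
over $\bF_2$, its eigenvalues on $V$ are closed under squaring. So
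$\dim(\fm\cap V)\ge2$. Now $n=s$ forces $t=2$, $\fm\subseteq V$, $d=2$ and
$0\ne c\in Z(\fg)$. The eigenvalues on $\fm$ are $\omega$ and $\omega^2$.
The elements $y_i^2$ and the space $[\fm,\fh]$ lie in $\fm$ and have degree
at least two, so they vanish.

It remains to check that $w_0=y_1y_2+\omega^2c$ satisfies the equation. It
commutes with $\fh$. Since $y_iy_jy_i=cy_i$ for $i\ne j$, we have
$y_1w_0=\omega^2cy_1=\omega w_0y_1$ and
$y_2w_0=\omega cy_2=\omega^2w_0y_2$.
\end{proof}

The next proof is modelled on Shapiro's lemma.

\begin{lemma}\label{le:der}
Let $\partial\colon A\to A$ be a linear map of degree $-1$ such that
$\partial(ab)=a\partial(b)+\partial(a)\sigma(b)$. Then $\partial=0$.
\end{lemma}

\begin{proof}
Make $A$ into a restricted $\fg$-module by $y\cdot w=yw-w\sigma(y)$, and
let $M=A\cdot1$. As $\fh\cdot1=0$, the space $M$ is spanned by the elements
$y_1^{a_1}\cdots y_t^{a_t}\cdot1$ with $0\le a_i<p$. The leading term of
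such an element is a non-zero multiple of $y_1^{a_1}\cdots y_t^{a_t}$. So
$M_N$ is spanned by one element, of length $(p-1)t$, and the elements of
$M$ of lower degree are shorter. The elements of $\fh$ act by commutators,
which do not increase length. Hence
\[ M_N\ne0,\qquad(\fh\cdot M)_N=0. \]

Next we show that $A_{N+1}\subseteq\fh A_{>0}$. By the PBW theorem,
$A_{N+1}\subseteq\fh_{N+1}+\fh A_{>0}$. Since $N+1\ge2$, the space
$\fh_{N+1}$ is spanned by brackets and $p$th powers of homogeneous
eigenvectors whose result is fixed by $\sigma$. The brackets $[y_i,y_j]$
have degree at most $s\le N$, and a non-zero $y_i^p$ is not fixed. So only
brackets and $p$th powers of elements of $\fh$ occur, as required.

Finally, extend our module to $k\xi\oplus A$ by setting $\deg\xi=-1$ and
$y\cdot\xi=\partial(y)$. This is a restricted module, since
$\partial[x,y]=x\cdot\partial(y)-y\cdot\partial(x)$ and
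$\partial(y^p)=y^{p-1}\cdot\partial(y)$. If $\partial\ne0$ then
$\partial(V)=k$, and so $A_{>0}\cdot\xi=M$. But then
$M_N=A_{N+1}\cdot\xi\subseteq(\fh\cdot M)_N=0$, a contradiction.
\end{proof}

\section{The action on the centre}\label{se:centre}

We return to the graded equivalence $X$ of Section~\ref{se:gr}.

\begin{prop}\label{pr:centre}
If $C\cap D=k$, then $L$ acts trivially on $Z(\fg)$, and $L'$ acts
trivially on $Z(\fg')$.
\end{prop}

By symmetry it is enough to treat $L$. Let $g\in L$, and let
$z\in Z(\fg)_d$ be an eigenvector of $g$ with eigenvalue $\mu$. We must
show that $\mu=1$. On replacing $z$ by its last non-zero iterated $p$th
power, we may assume that $z^p=0$. There are two cases.

\begin{proof}[Proof of Proposition~\ref{pr:centre} when $pd>d+1$]
Let $I$ be the kernel of $\pi\colon T(V)\to A$, and set $\cR=I/(VI+IV)$.
Define $\pi'$, $I'$ and $\cR'$ similarly. The restriction of $\phi$ to $V$
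extends to a homomorphism
$\tilde\phi\colon T(V)\to\End(E)\otimes T(V')$. Iterating the isomorphism
$V\otimes E\to E\otimes V'$ gives an isomorphism
$T(V)\otimes E\to E\otimes T(V')$, which lifts
$A\otimes E\cong E\otimes A'$. It carries $I\otimes E$ onto $E\otimes I'$,
and hence $(VI+IV)\otimes E$ onto $E\otimes(V'I'+I'V')$. So $\tilde\phi$
induces an injective $L$-map
\begin{equation}\label{eq:rel}
 \cR\longrightarrow\End(E)\otimes\cR',
\end{equation}
where $L$ acts on the first factor only.

Lift $z$ to an eigenvector $\tilde z\in T(V)_d$ of $g$, and put
$r=\tilde z^p\in I$. We claim that $r$ is non-zero in $\cR$. Let $U$ be the
ordinary enveloping algebra of $\fg$, and let $Z_p$ be the span of the
central elements $y^p-y^{[p]}$ of $U$, where $y^{[p]}$ is the $p$-map. By
the PBW theorem, $U/Z_pU_{>0}$ is an extension of $A$ by the ideal $Z_p$,
and this ideal is annihilated by $\fg$. The natural map from $T(V)$ to this
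extension kills $VI+IV$. It sends $\tilde z$ into $z+Z_p$, and so it sends
$r$ to $z^p=z^p-z^{[p]}\ne0$. This proves the claim.

Let $\xi$ be a linear form on $\cR'_{pd}$, regarded as a form on $I'$ which
vanishes in the other degrees. Let $\Delta$ be the coproduct of $T(V')$ for
which $V'$ is primitive. Then $(1\otimes\pi')\Delta$ maps $I'$ into
$I'\otimes A'$, so we may define
\[ \partial_\xi=(\xi\otimes\pi')\Delta\colon I'\to A'. \]
This is the usual passage from cohomology to Hochschild cohomology for a
Hopf algebra. The map $\partial_\xi$ has degree $-pd$ and agrees with $\xi$
on $I'_{pd}$. It is a $T(V')$-bimodule homomorphism, because $\xi$ kills
$V'I'+I'V'$. Extend it $\End(E)$-linearly.

For $v\in V$, the element $r_1=[v,\tilde z]$ lies in $I_{d+1}$. Since
$d+1<pd$, we have $\partial_\xi\tilde\phi(r_1)=0$. Applying
$\partial_\xi\tilde\phi$ to the identity
\[ [v,r]=\sum_{i=0}^{p-1}\tilde z^{\,i}r_1\tilde z^{\,p-1-i} \]
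shows that $(1\otimes\xi)\tilde\phi(r)$ commutes with $\phi(v)$. So this
element lies in $C\cap D=k$, for every $\xi$. Hence the image of $r$ under
\eqref{eq:rel} is fixed by $L$. Therefore $\mu^p=1$, and $\mu=1$.
\end{proof}

In the remaining case we show that the eigenspaces of a linear family of
matrices are constant, in the manner of Motzkin and Taussky~\cite{MT}.

\begin{proof}[Proof of Proposition~\ref{pr:centre} when $p=2$ and $d=1$]
Let $\fz$ be the space of $z\in Z(\fg)_1$ with $z^2=0$, and define $\fz'$
similarly. These spaces are defined over $\bF_2$. We must show that $L$
acts trivially on $\fz$. Factoring out $\fg'_{\ge2}$ gives a surjection
from $A'$ to the exterior algebra $\Lambda(V')$.

\emph{Step 1: eigenvalues.}
Let $z\in V$ satisfy $z^2=0$. The image of the equation $\phi(z)^2=0$ in
$\End(E)\otimes\Lambda^2(V')$ says that the coefficients of $\phi(z)$
commute. By Lemma~\ref{le:ss} they are simultaneously diagonalisable. Thus
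\[ E=\bigoplus_{y\in V'}E(z,y),\qquad E(z,y)=\{e\in E\mid ze=ey\}. \]
We call $y$ an eigenvalue of $z$ if $E(z,y)\ne0$, and we write $\ep_y$ for
the projection onto $E(z,y)$. An eigenvalue $y$ satisfies $y^2=0$, so by
symmetry we also have $E=\bigoplus_{z_1\in V}E(z_1,y)$.

The map $\delta(x)=zx+xy$ on $X$ has square zero. We calculate its homology
in degree one. On the summand $E(z,y_1)\otimes A'$ it is induced by
$b\mapsto y_1b+by$. Suppose that $y_1\ne y$ and that $b\in V'$ is in the
kernel. Then $(y_1+y)\wedge b=0$, so $b$ is a boundary. Hence the homology
has dimension $\dim E(z,y)\cdot\dim C_{V'}(y)$, where $C_{V'}(y)$ is the
centraliser of $y$ in $V'$. By symmetry it also has dimension
$\dim E(z,y)\cdot\dim C_V(z)$. As $\dim V=\dim V'$, we conclude that
$z\in\fz$ if and only if $y\in\fz'$.

\emph{Step 2: the eigenvalues of $z\in\fz$ form one $L'$-orbit.}
Let $v\in V$. The image of $[\phi(z),\phi(v)]=0$ in
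$\End(E)\otimes\Lambda^2(V')$ shows that for eigenvalues $y\ne y_1$,
\begin{equation}\label{eq:off}
 \ep_y\phi(v)\ep_{y_1}=b_{y,y_1}\otimes(y+y_1)
 \quad\text{for some } b_{y,y_1}\in\ep_y\End(E)\ep_{y_1}.
\end{equation}
The right hand side equals $[b_{y,y_1},\phi(z)]$. The group $L'$ permutes
the eigenvalues. Let $f$ be the sum of the $\ep_y$ over one orbit. Then $f$
lies in $k_\alpha L$ and commutes with $z$. So $f=\sum f_gu_g$ is supported
on the stabiliser of $z$. By \eqref{eq:off} we have
$[f,\phi(v)]=[b,\phi(z)]$ for some $b\in\End(E)$. After averaging over $L'$
we may take $b=\sum b_gu_g\in k_\alpha L$. Comparing coefficients gives
\[ f_g(gv-v)=b_g(gz-z), \]
and this is zero when $g$ fixes $z$. As $v$ is arbitrary, $f$ is a scalar.
So $f=1$.

\emph{Step 3: the eigenspaces are constant.}
Let $\nu$ be the order of the group induced by $L'$ on $\fz'$. If $\nu=1$,
then Step 2 gives $\phi(z)\in1\otimes\fz'$ for all $z\in\fz$. So $L$ fixes
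$\fz$, and we are done. Assume that $\nu>1$.

An element of $L'$ which is non-trivial on $\fz'$ has a fixed space of
codimension at least two, since its eigenvalues are closed under squaring.
The set
\[ \{(z,y)\in\fz\times\fz'\mid E(z,y)\ne0\} \]
is a closed cone. By Step 1 it maps onto each factor with finite fibres.
Hence there is a closed cone $\Sigma\subset\fz$ of codimension at least two
such that each $z\in\fz\setminus\Sigma$ has exactly $\nu$ eigenvalues. For
such $z$ put
\[ \eta(z)=\sum_y\ep_y\otimes\ep_y\in\End(E)\otimes\End(E). \]

The function $\eta$ is regular on $\fz\setminus\Sigma$. To see this near
$z_0$, choose $\lambda\in V'^*$ separating the eigenvalues of $z_0$, and
put $m=(1\otimes\lambda)\phi(z)$. For $z$ near $z_0$, the elements
$1,m,\dots,m^{\nu-1}$ form a basis of $C_{kz}\cong k^\nu$, and its
structure constants are regular in $z$. The element $\eta(z)$ is the sum of
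the tensor products of these basis elements with their duals under the
trace form of the regular representation of $C_{kz}$. So it is regular too.

Since $\Sigma$ has codimension at least two, $\eta$ extends to a polynomial
function on $\fz$. It is invariant under scaling, and so it is constant.
Hence $C_{kz}$ is independent of $z\notin\Sigma$. Let
$\ep_1,\dots,\ep_\nu$ be its primitive idempotents. Then
\[ \phi(z)=\sum_i\ep_i\otimes\theta_i(z)\qquad(z\in\fz), \]
for linear maps $\theta_i\colon\fz\to\fz'$. These are injective because $X$
is free over $A$, and so they are bijective.

For $i\ne j$ we have $\theta_j=h\theta_i$ for some $h\in L'$ which is
non-trivial on $\fz'$. So $\theta_i+\theta_j$ has rank at least two. By
\eqref{eq:off}, $\ep_i\phi(v)\ep_j$ lies in
$\End(E)\otimes(\theta_i+\theta_j)(z)$ for every $z\notin\Sigma$. It is
therefore zero. Thus each $\ep_i$ lies in $C\cap D$, which contradicts
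$\nu>1$.
\end{proof}

\section{Diagonalising the equivalence}\label{se:diag}

The bimodule $X$ induces a graded isomorphism $Z(\Gamma)\to Z(\Gamma')$.
It sends $z$ to the element $\zeta$ such that $zx=x\zeta$ for all $x\in X$.

Suppose that $\fg\ne0$. Let $d$ be the least degree in which $Z(\fg)$ or
$Z(\fg')$ is non-zero. Let $q$ be the least power of $p$ for which one of
the spaces
\[ \fy=\{z\in Z(\fg)_d\mid z^q=0\},\qquad
   \fy'=\{z\in Z(\fg')_d\mid z^q=0\} \]
is non-zero. Both spaces are defined over $\bF_p$.

\begin{lemma}\label{le:common}
Suppose that $L$ and $L'$ act trivially on $Z(\fg)$ and $Z(\fg')$. Then the
isomorphism $Z(\Gamma)\to Z(\Gamma')$ maps $\fy$ onto $\fy'$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show that the image $\zeta$ of $z\in\fy$ lies
in $\fy'$. We have $\zeta^q=0$. Write $\zeta=\sum_{\sigma\in L'}\zeta_\sigma$,
where $\zeta_\sigma=w_\sigma u_\sigma$ and $w_\sigma\in A'_d$. Each
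$\zeta_\sigma$ commutes with $A'$, so $aw_\sigma=w_\sigma\sigma(a)$ for all
$a\in A'$. By Lemma~\ref{le:tw}\,(i), it suffices to prove that
$\zeta_\sigma=0$ for $\sigma\ne1$.

Suppose not. Then $p=d=2$, and each $\sigma\ne1$ with $\zeta_\sigma\ne0$ is
as described in Lemma~\ref{le:tw}\,(ii). We claim that any two such
elements $\sigma$ and $\rho$ commute. The group
$H=\langle\sigma,\rho\rangle$ acts trivially on $V'/U$, where
$U=(1-\sigma)V'+(1-\rho)V'$. So it acts faithfully on $U$. Thus $H$ is a
subgroup of odd order of $GL_4(2)$, and $|H|$ divides $3^2\cdot5\cdot7$.

Suppose that $H$ contains an element of order seven. Its eigenvalues on
$V'$ other than $1$ are $\eta$, $\eta^2$ and $\eta^4$, for some primitive
seventh root of unity $\eta$. Let $y\in U$ be an eigenvector for $\eta$.
The space $[U,V']$ is central in $\fg'$, and so it is fixed by $H$. Since
$\eta^{-1}$ is not an eigenvalue, $[y,V']=0$. So $y$ is central of degree
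one, contrary to $d=2$. Hence $|H|$ divides $45$, and $H$ is abelian. This
proves the claim.

As $\zeta$ is central, we have
$u_\sigma\zeta_\rho u_\sigma^{-1}=\zeta_{\sigma\rho\sigma^{-1}}$. It
follows that
$\zeta_\sigma\zeta_\rho=\zeta_{\sigma\rho\sigma^{-1}}\zeta_\sigma$. By the
claim, all the $\zeta_\sigma$ commute with each other. Thus
$\sum_\sigma\zeta_\sigma^q=0$. The term $\zeta_\sigma^q$ lies in
$A'u_{\sigma^q}$, and $\sigma\mapsto\sigma^q$ is injective. So each
$\zeta_\sigma^q$ is zero.

Take $\sigma\ne1$ with $\zeta_\sigma\ne0$, and use the notation of
Lemma~\ref{le:tw}\,(ii). The element $w_\sigma$ is fixed by $\sigma$, so
$w_\sigma^q=0$. Since $(y_1y_2)^2=cy_1y_2$, this says that
\[ c^{q-1}y_1y_2+\omega^{2q}c^q=0. \]
But $c^{q/2}\ne0$ by the choice of $q$. So
$c^{q-1}y_1y_2=c\,c^2c^4\cdots c^{q/2}y_1y_2$ is a PBW monomial of length at
least three, while $c^q\in\fg'$. This is a contradiction.
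\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comm}]
We use induction on $|L|+\dim A$. If $\fg=0$ then $\Gamma=\Gamma'=k$, and
there is nothing to prove.

\emph{Case 1: $C\cap D\ne k$.}
By Lemma~\ref{le:ss}, each of $L$ and $L'$ is transitive on the primitive
idempotents of $C\cap D$. Let $\ep$ be one of them, with stabilisers $K<L$
and $K'<L'$. Put $\Gamma_K=A\rtimes_\alpha K$ and
$\Gamma'_{K'}=A'\rtimes_{\alpha'}K'$. Then $\ep X$ is a
$\Gamma_K$-$\Gamma'_{K'}$-bimodule. On each side it is projective and
generated in degree zero. Moreover
$X=\ep X\otimes_{\Gamma'_{K'}}\Gamma'$.

So the $\Gamma'_{K'}$-endomorphisms of $\ep X$ correspond bijectively to
the elements $\gamma\in\Gamma$ with $\gamma\,\ep X\subseteq\ep X$. Write
$\gamma=\sum\gamma_t$, where $\gamma_t\in u_t\Gamma_K$ and $t$ runs over a
transversal to $K$. Then $\gamma_t$ maps $\ep X$ into the summand
$({}^t\ep)X$. For $t\notin K$ it therefore annihilates $\ep X$, and so it
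annihilates $X=(\ep X)\Gamma'$. Hence the endomorphism algebra is
$\Gamma_K$. The same argument applies on the other side. By Morita's
theorem, $\ep X$ is a graded equivalence. Its algebra of coefficients is
$\ep C$, which is commutative by induction. This holds for every $\ep$, so
$C$ is commutative.

\emph{Case 2: $C\cap D=k$.}
By Proposition~\ref{pr:centre} and Lemma~\ref{le:common}, we have
$\fy X=X\fy'$, and $\fy$ and $\fy'$ are non-zero. Factor out from $\fg$ and
$\fg'$ the restricted ideals generated by $\fy$ and $\fy'$. These ideals
are fixed pointwise by the $p'$-groups $L$ and $L'$, which therefore remain
faithful on the quotients. We obtain graded triples with
$\bar A=A/\fy A$ and $\bar A'=A'/\fy'A'$, and a graded equivalence
$\bar X=X/\fy X$ between them. By induction its algebra of coefficients
$\bar C$ is commutative. If $d\ge2$, then nothing has changed in degrees
zero and one, so $C=\bar C$.

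Suppose that $d=1$. Apply Lemma~\ref{le:diag} to $\bar X$, and use the
resulting basis $(e_g)$ of $E$ to write $\phi$ as a matrix $(\phi_{gh})$ of
maps $A\to A'$. Modulo $\fy'A'$ this matrix is diagonal, with entries
$\theta_g=\theta g^{-1}$. By the PBW theorem, $A'$ is free over the central
subalgebra generated by $\fy'$. So
\[ \fy'A'/\fy'^{\,2}A'\cong\fy'\otimes\bar A'. \]
For $g\ne h$, the map $\phi_{gh}$ sends $\fy A$ into $\fy'^{\,2}A'$. It
therefore induces a map $\delta\colon\bar A\to\fy'\otimes\bar A'$, and
\[ \delta(ab)=\theta_g(a)\delta(b)+\delta(a)\theta_h(b). \]
For $\lambda\in\fy'^*$, the map $\theta_g^{-1}(\lambda\otimes1)\delta$
satisfies the hypotheses of Lemma~\ref{le:der} for $\bar A$, with
$\sigma=gh^{-1}\ne1$. Hence $\delta=0$. It follows that
$\phi_{gh}(V)\subseteq V'\cap\fy'^{\,2}A'=0$. So $\phi(V)$ consists of
diagonal matrices, and $C$ is commutative.
\end{proof}

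This completes the proof of Theorem~\ref{th:rigid}.

\section{Ungrading the equivalence}

In both parts of Theorem~\ref{th:class}, a compatible isomorphism clearly
gives $B\cong B'$. In part (ii) it gives an isomorphism over $\cO$ as well.

Conversely, let $X$ be an invertible $B$-$B'$-bimodule. Apply
Theorem~\ref{th:comm} and Lemma~\ref{le:diag} to $\gr_*(X)$, and lift $e_1$
to $x\in X$. Then $x$ freely generates $X$ as a right $B'$-module. So the
equation $bx=xf(b)$ defines an algebra isomorphism $f\colon B\to B'$. By
\eqref{eq:std},
\begin{equation}\label{eq:grf}
 \gr_*(f)(au_g)=c(g)\theta(a)u_{g'}.
\end{equation}
We identify $L$ with $L'$ by $g\mapsto g'$.

\begin{lemma}\label{le:conj}
Suppose that two actions of a finite $p'$-group on a finite-dimensional
$k$-algebra $\Lambda$ induce the same action on $\gr_*(\Lambda)$. Then they
are conjugate by an automorphism which is trivial on $\gr_*(\Lambda)$.
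\end{lemma}

\begin{proof}
For $n\ge1$, let $\mathcal U_n$ be the group of automorphisms $\beta$ such
that $(\beta-1)J^i(\Lambda)\subseteq J^{i+n}(\Lambda)$ for all $i\ge0$.
These are normal subgroups of $\Aut(\Lambda)$, and they are trivial for
large $n$. Each $\mathcal U_n/\mathcal U_{n+1}$ is an $\bF_p$-vector space,
so the first cohomology of a $p'$-group with coefficients in it is zero.
Hence two actions which agree modulo $\mathcal U_n$ can be conjugated by an
element of $\mathcal U_n$ so as to agree modulo $\mathcal U_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}\,(i)]
If $L\ne1$, choose a non-trivial homomorphism $\chi\colon L\to k^\times$,
with kernel $L_1$. The cyclic $p'$-group $\langle\chi\rangle$ acts on $B$
and on $B'$, with $\chi$ acting by $au_g\mapsto\chi(g)au_g$. By
\eqref{eq:grf}, the map $\gr_*(f)$ is equivariant for this action. By
Lemma~\ref{le:conj} we may make $f$ equivariant without changing
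$\gr_*(f)$. It then restricts to an isomorphism
\[ k_\alpha(P\rtimes L_1)\to k_{\alpha'}(P'\rtimes L_1) \]
of the fixed subalgebras, and this restriction again satisfies
\eqref{eq:grf}. Since $L$ is solvable, we can repeat the argument until we
reach an isomorphism $kP\to kP'$ which induces $\theta$. Now apply
Lemma~\ref{le:conj} to the two resulting actions of $L$ on $kP$. This makes
the isomorphism $L$-equivariant, and so compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}\,(ii)]
An abelian $p$-group acted on by a $p'$-group is a direct product of stable
homocyclic subgroups \cite[Theorem~5.2.2]{Go}. Write $P=\prod P_i$
accordingly, with $P_i$ trivial or homocyclic of exponent $p^i$. Let $W_i$
be an $L$-stable complement to $J^2(kP_i)$ in $J(kP_i)$. Then
$kP_i\cong S(W_i)/(w^{p^i}\mid w\in W_i)$ equivariantly, and so
$B\cong\gr_*(B)$. Since $B\cong B'$, we obtain
$\dim Z(B')=\dim Z(\gr_*(B'))$.

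Both of these centres are direct sums of pieces indexed by the conjugacy
classes of $L'$. Taking leading terms shows that each piece of $Z(B')$ has
dimension at most that of the corresponding piece of $Z(\gr_*(B'))$. So
equality holds for every class. As $\gr_*(kP')\cong\gr_*(kP)$ is
commutative, the identity class gives
\[ \dim Z(kP')^{L'}=\dim\gr_*(kP')^{L'}=\dim(kP')^{L'}. \]
Hence each $L'$-orbit on $P'$ is a union of conjugacy classes of $P'$.
These classes have a common size, which is a power of $p$ dividing the
length of the orbit. So this size is one, and $P'$ is abelian.

Finally, $P_i$ is a projective $(\mathbb Z/p^i)L$-module. It is therefore
determined by $P_i/P_i^p$, and hence by the $kL$-module
$k\otimes P_i/P_i^p$. This module is $V(i)/V(i-1)$, where
$V(i)=\{v\in V\mid v^{p^i}=0\}$. The same description applies to $P'$, and
$\theta$ maps $V(i)$ onto $V'(i)$. Thus $P\cong P'$ equivariantly.
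\end{proof}

The Morita--Frobenius number of $B$ is the least $m\ge1$ such that $B$ is
Morita equivalent to its $m$th Frobenius twist. Equivalently, it is the
least $m\ge1$ such that $B$ is Morita equivalent to
$k_{\alpha^{p^m}}(P\rtimes L)$. So Theorem~\ref{th:class}\,(ii) gives a
general formula for the numbers calculated in examples in \cite{BK,EL}.

\begin{cor}
If $P$ is abelian, the Morita--Frobenius number of $B$ is the least $m\ge1$
such that $\alpha$ and $\alpha^{p^m}$ lie in the same orbit of
$N_{\Aut(P)}(L)$ on $H^2(L,k^\times)$.\qed
\end{cor}

\section{Example: $C_p\times C_p$ with dihedral inertial quotient}
\label{se:eg}

Let $p$ be odd, and let $L=\langle r,s\rangle$ be dihedral of order eight,
acting on $P=C_p\times C_p$ by its reflection representation. Let
$\zeta\in k$ be a primitive eighth root of unity. Then
$kP=k[x,y]/(x^p,y^p)$, where $rx=\zeta^2x$, $ry=\zeta^{-2}y$, and $s$
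exchanges $x$ and $y$.

Let $\alpha$ be the non-trivial class. The simple $k_\alpha L$-modules are
the two faithful irreducible representations of the dihedral group of order
sixteen. They have bases $m_{-1},m_1$ and $m_3,m_{-3}$, with
$u_rm_j=\zeta^jm_j$ and $u_sm_j=m_{-j}$. The quiver has a loop $a$ at the
vertex $1$, a loop $d$ at the vertex $2$, and arrows $b\colon1\to2$ and
$c\colon2\to1$. In the given bases,
\[ \x=\begin{pmatrix}0&0&0&c\\a&0&0&0\\0&b&0&0\\0&0&d&0\end{pmatrix},
\qquad
   \y=\begin{pmatrix}0&a&0&0\\0&0&c&0\\0&0&0&d\\b&0&0&0\end{pmatrix}. \]
By Theorem~\ref{th:pres} we have $B\cong\Mat_2(\fA)$. The equation
$\x\y=\y\x$ gives the relations
\[ a^2=cb,\qquad d^2=bc. \]
The equations $\x^p=\y^p=0$ say that the four subwords of length $p$ of the
periodic word $\cdots cdba\,cdba\cdots$ are zero. These are defining
relations for $\fA$.

The quantisation in Corollary~\ref{co:ab} changes neither the quiver nor
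the Cartan matrix. Indeed, for abelian $L$ the multiplicity of $M_{\phi'}$
in $kP\otimes M_\phi$ depends only on the action of $K$. So the next
proposition shows that the theorem of \cite{BKL2} does not extend in its
original form to non-abelian $L$.

\begin{prop}
There is no finite group $G$ with a normal Sylow $p$-subgroup such that
$kG$ has the same quiver and the same Cartan matrix as $\fA$.
\end{prop}

\begin{proof}
The Cartan number $c_{ij}$ of $\fA$ is the multiplicity of $M_i$ in
$kP\otimes M_j$. Counting eigenvectors of $u_r$ gives
$c_{11}=c_{22}=(p^2+1)/2$ and $c_{12}=c_{21}=(p^2-1)/2$. So the Cartan
matrix has eigenvalue $1$.

A group $G$ as in the statement has two simple modules, so
$G=P_0\rtimes\langle\sigma\rangle$ with $P_0$ a $p$-group and $\sigma$ of
order two. The eigenvalues of its Cartan matrix are $|P_0|$ and
$|C_{P_0}(\sigma)|$. Its quiver has a loop, so $\sigma$ has a non-trivial
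fixed point on $P_0/\Phi(P_0)$, and hence on $P_0$. Thus neither eigenvalue
is $1$.
\end{proof}

\end{document}
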